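\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title[Energy integrals as sums of squares]{Energy integrals over local fields \\ as sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the energy minimization theorem of Fili and Petsche for the projective line over a local field. The energy of a measure is shown to equal the claimed minimum plus an explicit sum of squares, and no theorem of potential theory is needed. We also deduce the resulting height bounds for totally real and totally $p$-adic numbers.
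\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local energy minimization and equidistribution}
Let $L$ be a local field other than $\CC$, with absolute value given by the modulus of additive Haar measure. Thus either $L=\RR$, or $L$ is non-archimedean of any characteristic, with ring of integers $\Ocal_L$, residue field of order $q$, and a uniformizer $\varpi$ satisfying $|\varpi|=1/q$. For points $x=(x_0:x_1)$, $y=(y_0:y_1)$ of $\PP^1(L)$ and a Borel probability measure $\nu$ on $\PP^1(L)$, put
\[
\delta(x,y)=\frac{|x_0y_1-y_0x_1|}{\max\{|x_0|,|x_1|\}\max\{|y_0|,|y_1|\}},
\qquad
I(\nu)=\iint-\log\delta(x,y)\,d\nu(x)\,d\nu(y).
\]
Since $\delta\le 2$, the energy $I(\nu)$ is well defined, possibly equal to $+\infty$. We identify $x\in L$ with $(x:1)$. Our purpose is to give a simpler proof of the following result \cite[Theorem 1]{FP}.

\begin{thm}[Fili--Petsche]\label{thm:main}
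Let $L$ be as above.
\begin{itemize}
\item[{\bf (a)}] Exactly one Borel probability measure $\mu_L$ on $\PP^1(L)$ minimizes $I$. Every sequence of Borel probability measures $\nu_k$ with $I(\nu_k)\to I(\mu_L)$ converges weakly to $\mu_L$.
\item[{\bf (b)}] If $L=\RR$, then
\[
d\mu_\RR(x)=\frac{1}{\pi^2x}\log\left|\frac{x+1}{x-1}\right|dx
\qquad\text{and}\qquad I(\mu_\RR)=\frac{7\zeta(3)}{2\pi^2}.
\]
\item[{\bf (c)}] If $L$ is non-archimedean, then $\mu_L$ is the only Borel probability measure on $\PP^1(L)$ invariant under $\PGL_2(\Ocal_L)$, and
\[
I(\mu_L)=\frac{q\log q}{q^2-1}.
\]
\end{itemize}
\end{thm}

We read this theorem off from an exact formula for the energy. To state it, identify $\RR/2\pi\ZZ$ with $\PP^1(\RR)$ by the homeomorphism $s\mapsto(\cos\frac s2:\sin\frac s2)$. For non-archimedean $L$ and $n\ge1$, let $\Bcal_n$ be the set of fibres of the reduction map $\PP^1(L)\to\PP^1(\Ocal_L/\varpi^n\Ocal_L)$. We call these fibres \emph{discs}.

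\begin{thm}\label{thm:squares}
The descriptions in {\bf (b)} and {\bf (c)} each define a Borel probability measure $\mu_L$. For every Borel probability measure $\nu$ on $\PP^1(L)$, of finite or infinite energy, we have
\begin{align}
I(\nu)&=\frac{7\zeta(3)}{2\pi^2}+\sum_{n\ge1}\frac1n\left|\int e^{ins}\,d(\nu-\mu_\RR)(s)\right|^2
&&\text{if }L=\RR,\label{eq:real}\\
I(\nu)&=\frac{q\log q}{q^2-1}+\log q\sum_{n\ge1}\sum_{B\in\Bcal_n}\bigl(\nu(B)-\mu_L(B)\bigr)^2
&&\text{otherwise.}\label{eq:nonarch}
\end{align}
\end{thm}

The proof in \cite{FP} first obtains a unique minimizer from two versions of Frostman's theorem. One is Simeonov's, for weighted energies \cite{Sim}, and the other is that of Baker--Rumely, on the Berkovich line \cite{BR}. The real minimizer is then identified by inverting the Hilbert transform, and its energy is evaluated by a double series of beta integrals. All of these steps are avoided here. Apart from basic measure theory, we use only Jensen's formula, the power series of the logarithm, and the density of trigonometric polynomials.

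The closest earlier work in the real case uses balayage. Fili--Pritsker \cite{FPr} showed that the minimizer on an interval $[-r,r]$ is the balayage of Haar measure on the unit circle, and found its density by solving a singular integral equation. For the chordal metric, Fili--Petsche--Pritsker \cite{FPP} showed that the minimizer on $\PP^1(\RR)$ is the Cauchy distribution, which is the balayage of a point mass at $i$. Both papers rely on the general theory of equilibrium measures. We borrow their point of view, but replace balayage by the substitution $y=\cos(\phi-\theta)/\cos\phi$. This one substitution gives the density, the total mass and the potential of $\mu_\RR$.

The expansions of the kernel that we use are classical. For the Fourier series of the logarithmic energy on a circle, see for example \cite[Lemma 1]{Pop}. The sum over discs is the usual expression for energy on the boundary of a tree, as in \cite{Lyons}. Its first level corresponds to the count of residue classes in Bombieri--Zannier \cite{BZ}, and Fili--Pottmeyer \cite{FPo} compute related energies on truncated trees using Berkovich potential theory. Our contribution is to assemble these ingredients into a direct proof that needs no prior existence or uniqueness theorem.

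The discrete form of Theorem~\ref{thm:main} \cite[Corollary 2]{FP} follows in a few lines. If $Z\subset\PP^1(L)$ has $N$ elements, where $2\le N<\infty$, let $[Z]$ be the uniform probability measure on $Z$ and put
\[
D(Z)=\frac1{N(N-1)}\sum_{\substack{x,y\in Z\\ x\ne y}}-\log\delta(x,y).
\]

\begin{cor}\label{cor:discrete}
Let $Z_k\subset\PP^1(L)$ be finite sets with $|Z_k|\to\infty$. Then $\liminf D(Z_k)\ge I(\mu_L)$. If $D(Z_k)\to I(\mu_L)$, then $[Z_k]\to\mu_L$ weakly.
\end{cor}

\subsection{Global height bounds}
Write $h$ for the absolute logarithmic Weil height, and set $\QQ_\infty=\RR$. The main application in \cite{FP} is the next bound. It improves the contribution $\frac{\log p}{2(p+1)}$ of each prime in \cite{BZ}, and it allows a condition at the real place.

\begin{thm}[Fili--Petsche]\label{thm:Q}
Let $S$ be a set of places of $\QQ$, and let $L_S$ be the field of algebraic numbers whose minimal polynomial splits over $\QQ_p$ for every $p\in S$. Then
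\[
\liminf_{\alpha\in L_S}h(\alpha)\ge\frac12\sum_{p\in S\setminus\{\infty\}}\frac{p\log p}{p^2-1}
+\begin{cases}7\zeta(3)/(4\pi^2)&\text{if }\infty\in S,\\ 0&\text{if }\infty\notin S.\end{cases}
\]
\end{thm}

In \S\ref{sec:global} we prove this over any number field, together with the accompanying equidistribution statement. That deduction follows \cite{FP}, apart from the correction of a ramification index, and is included for completeness.

\section{Local energy minimization and equidistribution}

\subsection{Archimedean preliminaries}
We need one computation. Put $V=7\zeta(3)/(2\pi^2)$.

\begin{lemma}\label{lem:potential}
The density in Theorem~\ref{thm:main} {\bf (b)} defines a probability measure $\mu_\RR$, and
\[
\int-\log\delta(x,y)\,d\mu_\RR(y)=V\qquad\text{for every }x\in\PP^1(\RR).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the image of the probability measure $d\theta\,d\phi/\pi^2$ on the rectangle $(0,\pi)\times(-\frac\pi2,\frac\pi2)$ under the map
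\[
y=\frac{\cos(\phi-\theta)}{\cos\phi}=\cos\theta+\sin\theta\tan\phi .
\]
For fixed $\theta$, this is an increasing bijection from $(-\frac\pi2,\frac\pi2)$ onto $\RR$, with $d\phi=\sin\theta\,dy/(y^2-2y\cos\theta+1)$. So the density of $\mu$ at $y\neq0,\pm1$ is
\[
\frac1{\pi^2}\int_0^\pi\frac{\sin\theta\,d\theta}{y^2-2y\cos\theta+1}
=\frac1{\pi^2y}\log\left|\frac{y+1}{y-1}\right|,
\]
and $\mu=\mu_\RR$.

Fix $x\in\RR$. With $\psi=\arg(x-e^{i\theta})$, which does not depend on $\phi$, we have
\[
(x-y)\cos\phi=(x-\cos\theta)\cos\phi-\sin\theta\sin\phi=|x-e^{i\theta}|\cos(\phi-\psi).
\]
Hence
\[
\log|x-y|=\log|x-e^{i\theta}|+\log|\cos(\phi-\psi)|-\log|\cos\phi|.
\]
All three terms on the right are integrable over the rectangle. The last two cancel on integration in $\phi$, because $\log|\cos|$ has period $\pi$. Since $|x-e^{i\theta}|$ is even in $\theta$, Jensen's formula gives
\[
\int\log|x-y|\,d\mu(y)=\frac1\pi\int_0^\pi\log|x-e^{i\theta}|\,d\theta=\log^+|x|.
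\]

For real $y$, the kernel $-\log\delta(x,y)$ equals $\log^+|x|+\log^+|y|-\log|x-y|$ if $x\in\RR$, and $\log^+|y|$ if $x=\infty$. In both cases the integral in the lemma therefore equals $\int\log^+|y|\,d\mu(y)$. The density is even, and $\log\frac{y+1}{y-1}=2\sum_{n\text{ odd}}y^{-n}/n$ for $y>1$, so
\[
\int\log^+|y|\,d\mu(y)
=\frac4{\pi^2}\sum_{n\text{ odd}}\frac1n\int_1^\infty\frac{\log y}{y^{n+1}}\,dy
=\frac4{\pi^2}\sum_{n\text{ odd}}\frac1{n^3}=V.\qedhere
\]
\end{proof}

\subsection{The minimal energy}
In each case we expand the kernel and complete the square.

\begin{proof}[Proof of Theorem~\ref{thm:squares} for $L=\RR$]
Let $w(s)=\log\bigl(\sqrt2\max\{|\cos\frac s2|,|\sin\frac s2|\}\bigr)$, a continuous function on $\RR/2\pi\ZZ$. In the angular coordinate,
\[
-\log\delta(s,t)=w(s)+w(t)-\tfrac12\log\bigl(2-2\cos(s-t)\bigr).
\]
As $\ep\downarrow0$, this is the increasing limit of the continuous kernels
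\begin{align*}
g_\ep(s,t)&=w(s)+w(t)-\tfrac12\log\bigl(2\cosh\ep-2\cos(s-t)\bigr)\\
&=w(s)+w(t)-\frac\ep2+\sum_{n\ge1}\frac{e^{-n\ep}}{n}\cos n(s-t).
\end{align*}
The second line comes from $2\cosh\ep-2\cos u=e^\ep|1-e^{-\ep+iu}|^2$, and the series converges uniformly. The signed measure $\sigma=\nu-\mu_\RR$ has total mass zero, so the first three terms integrate to zero against $\sigma\otimes\sigma$. Thus
\[
\iint g_\ep\,d\nu\,d\nu-2\iint g_\ep\,d\nu\,d\mu_\RR+\iint g_\ep\,d\mu_\RR\,d\mu_\RR
=\sum_{n\ge1}\frac{e^{-n\ep}}n\left|\int e^{ins}\,d\sigma(s)\right|^2 .
\]
Let $\ep\downarrow0$, and apply monotone convergence to each of the three integrals and to the series. By Lemma~\ref{lem:potential}, the left side tends to $I(\nu)-2V+V$. This proves \eqref{eq:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares} for non-archimedean $L$]
Modulo $\varpi^n$, each point is uniquely of the form $(a:1)$ with $a\in\Ocal_L/\varpi^n\Ocal_L$, or $(1:b)$ with $b\in\varpi\Ocal_L/\varpi^n\Ocal_L$. So $\Bcal_n$ is a partition of $\PP^1(L)$ into $m_n=q^n+q^{n-1}$ compact open sets. By uniform continuity, the indicator functions $1_B$ of the discs span a dense subspace of $C(\PP^1(L))$.

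The compact group $\PGL_2(\Ocal_L)$ acts transitively on $\PP^1(L)$ and permutes the discs in $\Bcal_n$. An invariant probability measure therefore gives mass $1/m_n$ to each $B\in\Bcal_n$, and this determines the measure. One exists, namely the image $\mu_L$ of Haar measure under an orbit map.

Scale the coordinates of $x$ and $y$ so that $\max\{|x_0|,|x_1|\}=\max\{|y_0|,|y_1|\}=1$. Then $\delta(x,y)=|x_0y_1-y_0x_1|$, and $\varpi^n$ divides this determinant exactly when $x$ and $y$ have the same reduction modulo $\varpi^n$. Consequently
\[
-\log\delta(x,y)=\log q\sum_{n\ge1}\sum_{B\in\Bcal_n}1_B(x)1_B(y),
\]
both sides being infinite when $x=y$. Integrating termwise and using $\sum_{B\in\Bcal_n}\nu(B)=1$, we get
\[
\frac{I(\nu)}{\log q}=\sum_{n\ge1}\sum_{B\in\Bcal_n}\nu(B)^2
=\sum_{n\ge1}\Bigl(\frac1{m_n}+\sum_{B\in\Bcal_n}\Bigl(\nu(B)-\frac1{m_n}\Bigr)^2\Bigr).
\]
Since $\sum_{n\ge1}1/m_n=q/(q^2-1)$, this is \eqref{eq:nonarch}.
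\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:squares}, the measure $\mu_L$ described in {\bf (b)} or {\bf (c)} has the stated energy and minimizes $I$. If $I(\nu_k)\to I(\mu_L)$, then each square in \eqref{eq:real} or \eqref{eq:nonarch} tends to zero. Hence $\int f\,d\nu_k\to\int f\,d\mu_L$ for every trigonometric polynomial $f$ in the real case, and for every linear combination $f$ of the $1_B$ otherwise. These functions are dense in $C(\PP^1(L))$, so $\nu_k\to\mu_L$ weakly. Applied to a constant sequence, this shows that the minimizer is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
For $M>0$ the function $G_M=\min\{-\log\delta,M\}$ is continuous, and if $|Z|=N$ then
\[
\iint G_M\,d[Z]\,d[Z]\le\frac{N-1}{N}D(Z)+\frac MN .
\]
Suppose that $D(Z_k)\to\ell<\infty$ and $[Z_k]\to\nu$ along a subsequence. Letting $k\to\infty$ and then $M\to\infty$ gives $I(\nu)\le\ell$. By Theorem~\ref{thm:main} we have $\ell\ge I(\mu_L)$, and equality forces $\nu=\mu_L$. Both assertions follow, because the probability measures on $\PP^1(L)$ form a weakly sequentially compact set.
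\end{proof}

\section{Global height bounds}\label{sec:global}

Let $K$ be a number field and $S$ a set of places of $K$, none of them complex. For each place $v$ of $K$ put $N_v=[K_v:\QQ_v]/[K:\QQ]$. For real $v\in S$, set $L_v=\RR$ and $V_v=7\zeta(3)/(2\pi^2)$. For $v\in S$ above a prime $p$, choose a finite Galois extension $L_v/K_v$ and set
\[
V_v=\frac{Q_v\log p}{e_v(Q_v^2-1)},
\]
where $Q_v$ is the order of the residue field of $L_v$ and $e_v=e(L_v/\QQ_p)$. Let $L_S$ be the field of algebraic numbers whose minimal polynomial over $K$ splits over $L_v$ for all $v\in S$. Theorem~\ref{thm:Q} is the case $K=\QQ$, $L_p=\QQ_p$ of the following result.

\begin{thm}\label{thm:K}
Let $\alpha_k$ be a sequence of distinct elements of $L_S$, and let $Z_k$ be the set of conjugates of $\alpha_k$ over $K$. Then
\[
\liminf_{k\to\infty}h(\alpha_k)\ge\frac12\sum_{v\in S}N_vV_v .
\]
If the right side is finite and $h(\alpha_k)$ tends to it, then $[Z_k]\to\mu_{L_v}$ weakly on $\PP^1(L_v)$ for every $v\in S$.
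\end{thm}

\begin{proof}
We may assume that the heights are bounded. Then $n_k=|Z_k|\to\infty$ by Northcott's theorem, and we discard the terms with $n_k=1$. Let $\|\cdot\|_v$ be the absolute value on $\overline{K_v}$ extending the usual one on $\QQ_v$, and let $D_v$ be the sum $D$ formed with $\|\cdot\|_v$. If $\Delta_k\in K^\times$ is the product of the differences $x-y$ over ordered pairs of distinct points of $Z_k$, then
\[
D_v(Z_k)=\frac2{n_k}\sum_{x\in Z_k}\log^+\|x\|_v-\frac{\log\|\Delta_k\|_v}{n_k(n_k-1)} .
\]
The product formula gives $2h(\alpha_k)=\sum_vN_vD_v(Z_k)$. At a finite place $\delta\le1$, so $D_v(Z_k)\ge0$. At an infinite place, Hadamard's inequality for the Vandermonde determinant gives Mahler's bound \cite{Mahler}
\[
\|\Delta_k\|_v\le n_k^{n_k}\prod_{x\in Z_k}\max\{1,\|x\|_v\}^{2n_k-2},
\]
so $D_v(Z_k)\ge-(\log n_k)/(n_k-1)$. For every finite $T\subseteq S$ we thus have
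\begin{equation}\label{eq:height}
2h(\alpha_k)\ge\sum_{v\in T}N_vD_v(Z_k)-\frac{\log n_k}{n_k-1}.
\end{equation}

If $v\in S$ lies above a prime $p$, a uniformizer of $L_v$ has $\|\varpi\|_v=p^{-1/e_v}$. On $\PP^1(L_v)$ we therefore have $D_v=\frac{\log p}{e_v\log Q_v}D$. For real $v$ we have $D_v=D$. In both cases Corollary~\ref{cor:discrete} gives $\liminf D_v(Z_k)\ge V_v$. Inserting this in \eqref{eq:height} and letting $T$ exhaust $S$ proves the bound.

Suppose now that $h(\alpha_k)$ tends to the bound, and fix $u\in S$. Estimating only the terms with $v\ne u$ in \eqref{eq:height}, and again letting $T$ exhaust $S$, we get $\limsup D_u(Z_k)\le V_u$. So $D_u(Z_k)\to V_u$, and the second part of Corollary~\ref{cor:discrete} applies.
\end{proof}

\begin{rmk*}
Theorem 9 of the June 2013 arXiv version of \cite{FP} has $e(L_v/K_v)$ in place of $e(L_v/\QQ_p)$. The two agree when $K_v/\QQ_p$ is unramified, in particular when $K=\QQ$, but in general the change is necessary. For example, let $K=\QQ(\varpi)$ with $\varpi^{13}=13$, let $S$ consist of the place $v$ above $13$, and take $L_v=K_v$. By Hensel's lemma, the $n$-th iterate of $f(x)=(x^{13}-x)/\varpi$ has $13^n$ distinct roots in the valuation ring of $K_v$. These roots are algebraic integers lying in $L_S$. In every complex embedding $|\varpi|<2$, so $|f(x)|>|x|$ whenever $|x|^{12}>3$. The roots therefore have height at most $\frac1{12}\log3<0.092$, whereas the relative index would give the lower bound $\frac{13\log13}{336}>0.099$.
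\end{rmk*}

\end{document}
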